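\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nn}{n-\bar n}
\newcommand{\tnn}{\tau_{n-\bar n}}

\begin{document}

\begin{center}
{\LARGE\bf Neutron-Anti-Neutron Oscillation and Late Baryogenesis: Unitarity Limits on the Oscillation Time\\}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Baryogenesis after sphaleron freeze-out has long been used to argue that the $\nn$ oscillation time is below $10^{10}$ or $5\times10^{10}$ sec. I show that the $W$-loop CP asymmetry behind these limits cancels in the sum over final states, and derive new limits that do not depend on the couplings of the decaying particle. The results are: (i) a particle of mass $M$, lighter than the mediators of a six-quark operator of strength $\hat G$, produces at leading order a baryon number of at most $\hat GM^5/(3072\pi^3)$ per decay, for any spin and any number of decay products; (ii) a simple model reaches half of this value; (iii) for the standard first-generation operator, baryogenesis then requires $\tnn\le1.3\times10^9\,(M/100\ {\rm TeV})^4$ sec., so that present data already imply $M\gtrsim78$ TeV; (iv) if a color sextet diquark is lighter than the decaying particle, there is a limit independent of both $M$ and the $B-L$ scale. The dependence on flavor structure is given explicitly.
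\end{abstract}

\section{Introduction}

A search for a rare process is most informative when theory supplies a smallest possible rate. For $\nn$ oscillation the natural source of such a number is the baryon asymmetry of the universe. If the interaction that mixes $n$ with $\bar n$ also created matter, it cannot be arbitrarily weak.

The best known realization of this idea is post-sphaleron baryogenesis \cite{bmn,bdm}. A real scalar $S$ decays below the weak scale into six quarks or six anti-quarks, and the difference between the two rates is attributed to a $W$ loop. Mohapatra's review \cite{review} argues from this that $\tnn$ has an upper limit, and finds $\tnn\le10^{10}$ sec. for a sample choice of parameters. Babu, Dev, Fortes and Mohapatra \cite{bdfm} later obtained $\tnn\le5\times10^{10}$ sec. in the $SU(2)_L\times SU(2)_R\times SU(4)_c$ model \cite{mm}, and this has become a standard target for experiment \cite{phillips}. Mohapatra and Okada \cite{mo} have recently found limits, mostly below $10^{11}$ sec., in a radiative seesaw model with nearly degenerate fermions. Other specific models are studied numerically in Refs.~\cite{grojean,fridell}.

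There are two reasons to return to the question.

(a) Nanopoulos and Weinberg \cite{nw} showed that no asymmetry arises at first order in baryon number violation, and it is known that the rescattering in the loop must itself violate $B$ \cite{ar}. A $W$ loop does not. Ref.~\cite{bdfm} argues that a real scalar escapes the theorem, and the $W$-loop asymmetry has continued to be used \cite{bell}. We will see that there is no such exception.

(b) Monteux and Shin \cite{ms} pointed out that rescattering through a six-quark operator does give an asymmetry, and calculated it for the three-quark decay of an axino. This suggests that the $\nn$ operator may limit the asymmetry of every late decay, much as the neutrino mass limits that of the lightest right-handed neutrino \cite{di}. I am not aware of such a bound. The difficulty is that a decay can have any number of products, and every group of two, three or four quarks among them can rescatter. The main work of this paper is to control that sum.

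The paper is organized as follows. Sec.~2 expresses the asymmetry as a rescattering effect. Sec.~3 derives the general bound. Sec.~4 deals with the $SU(2)_L\times SU(2)_R\times SU(4)_c$ model, first with heavy and then with light diquarks. Sec.~5 turns the bounds into limits on $\tnn$ and shows how nearly they can be reached.

\section{Baryon number produced in a late decay}

Let $S$ be a particle of mass $M$ and any spin, and let $\epsilon$ be the mean baryon number produced per decay. I assume the following.
\begin{itemize}
\item[(A)] $S$ is unpolarized. It is either its own anti-particle, or is present with an equal number of anti-particles with which it cannot mix. In the second case $\epsilon$ is averaged over the two.
\item[(B)] $S$ is long-lived and is not nearly degenerate with a state with which it mixes. The interaction that makes it decay can then be treated to lowest order.
\item[(C)] The observed asymmetry comes from decays of $S$ between sphaleron freeze-out, at $T_*\simeq132$ GeV \cite{drt}, and the QCD transition. The decay products thermalize, and $M\gg T_*$, so that vacuum decay rates apply.
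\end{itemize}
Resonant mechanisms such as that of Ref.~\cite{mo} are outside (B), and oscillations of heavy hadrons \cite{aitken} are outside (C).

\subsection{A sum rule for the asymmetry}

Write the decay interaction as $SJ$, where $J$ is any local operator made of the other fields. Let ${\cal S}$ be the full scattering matrix of those fields, including their own $B$-violating interactions, and let $\Omega$ be their vacuum. A decay prepares the state
\begin{equation}
\psi\ \propto\ \int d^4x\,\varphi(x)J(x)\,\Omega,\qquad\|\psi\|=1,
\end{equation}
where $\varphi$ is a narrow wave packet for $S$, which we take to be real in momentum space. The probability of a final state $f$ is $|\langle f,{\rm out}|\psi\rangle|^2$. Hence $\epsilon=\langle B_{\rm out}\rangle$, where the brackets denote the expectation value in $\psi$, averaged as in (A).

The CPT operator takes out-states to in-states of opposite baryon number, so it takes $B_{\rm out}$ to $-B_{\rm in}$. It is anti-unitary and takes $J(x)$ to $J^\dagger(-x)$ up to a phase. It therefore takes $\psi$ to the state prepared by the anti-particle with reversed spin, and leaves the ensemble in (A) unchanged. Thus $\langle B_{\rm out}\rangle=-\langle B_{\rm in}\rangle$. With $B\equiv B_{\rm in}$ and $B_{\rm out}={\cal S}^\dagger B{\cal S}$ we get
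\begin{equation}
\epsilon=\frac12\langle B_{\rm out}-B_{\rm in}\rangle=\frac12\left\langle{\cal S}^\dagger[B,{\cal S}]\right\rangle.
\label{sum}
\end{equation}
This is the argument of Refs.~\cite{nw,ar} in operator form. Its advantage is that $S$ enters only through a unit vector of invariant mass $M$. Two cases will be needed.
\begin{itemize}
\item Case (i): the other fields conserve $B$ among themselves. Then $\epsilon=0$ to all orders in their couplings, however $J$ violates $B$ and CP.
\item Case (ii): they violate $B$ through ${\cal L}={\cal O}+{\cal O}^\dagger$, where ${\cal O}$ lowers $B$ by two units. Put $V=\int d^4x\,{\cal O}$. At lowest order the $B$-violating part of ${\cal S}$ is $i(V+V^\dagger)$, and $[B,V]=-2V$ gives
\begin{equation}
\epsilon=2\,{\rm Im}\,\langle V\rangle.
\label{first}
\end{equation}
\end{itemize}

\subsection{The smallest useful asymmetry}

Each decay gives the plasma an energy of at least $M$ at a temperature of at most $T_*$. It therefore raises the entropy by at least $M/T_*$, while adding a baryon number $\epsilon$ on average. Any other entropy, and any washout, can only lower the final ratio $Y_B$ of baryon number to entropy. The familiar dilution estimate is thus an inequality, valid for any abundance of $S$:
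\begin{equation}
|\epsilon|\ \ge\ Y_B\,\frac{M}{T_*}\ =\ 6.6\times10^{-13}\,\frac{M}{\rm GeV},
\label{entropy}
\end{equation}
where $Y_B=8.7\times10^{-11}$ \cite{planck}.

\section{Operator analysis of the CP asymmetry}

In this section the mediators of $B$ violation are much heavier than $S$. The only lighter particles with baryon number are the quarks, and they violate it through a dimension nine operator. Label the Weyl quark fields by $\mu=(f,\alpha)$, where $f$ stands for flavor, color and chirality and $\alpha=1,2$ is the spinor index. The most general such operator is
\begin{equation}
{\cal O}=\sum_{\mu_1<\dots<\mu_6}G_{\mu_1\dots\mu_6}\,q_{\mu_1}\cdots q_{\mu_6},\qquad
\|G\|^2\equiv\sum_{\mu_1<\dots<\mu_6}|G_{\mu_1\dots\mu_6}|^2,
\end{equation}
with $G$ antisymmetric and invariant under color and Lorentz transformations. We can regard $G$ as a matrix $G_{IJ}$, where $J$ is an increasing set of $k$ labels and $I$ is an increasing set of $6-k$ labels. Let $\hat G$ be the largest singular value among the matrices with $k=2,3,4$.

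I will show that, for all decay modes of $S$,
\begin{equation}
\boxed{\ |\epsilon|\ \le\ \frac{\hat G\,M^5}{3072\,\pi^3}\ }
\label{main}
\end{equation}
This is a leading order statement, like that of Ref.~\cite{di}. It holds at first order in $G$, with $G$ renormalized at the scale $M$. In the rescattering it neglects quark masses, standard model radiative corrections, and operators of higher dimension.

\subsection{Reduction to clusters of quarks}

Each free field $q_\mu$ either annihilates a quark or creates an anti-quark. So $V=\sum_kV_k$, where $V_k$ turns $k$ quarks into $6-k$ anti-quarks. For massless quarks only $k=2,3,4$ have any phase space, and
\begin{equation}
V_k=\int\frac{d^4P}{(2\pi)^4}\sum_{I,J}G_{IJ}\,\bar A_I(P)^\dagger A_J(P),\qquad
A_J(P)=\int d\Phi_k(P)\prod_{i=1}^k\lambda_{\alpha_i}(p_i)\,a_{f_i}(p_i).
\label{Vk}
\end{equation}
Here $a_f$ annihilates a quark, and $\bar A_I$ is the corresponding operator for anti-quarks. The spinors obey $\lambda\lambda^\dagger=E+\zeta\,\vec p\cdot\vec\sigma$, with $\zeta=\pm1$ the chirality. The measure $d\Phi_k(P)$ is the phase space of $k$ distinguishable particles of total momentum $P$. With $s=P^2$, its volume is
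\begin{equation}
\Phi_2=\frac1{8\pi},\qquad\Phi_3=\frac{s}{256\pi^3},\qquad\Phi_4=\frac{s^2}{24576\pi^5}.
\end{equation}
Since $G$ is Lorentz invariant, the integrand of Eq.~(\ref{Vk}) can be evaluated in the rest frame of $P$.

Let $W_k(p_1,\dots,p_k)$ be a symmetric, Lorentz invariant weight, positive almost everywhere. Multiplying and dividing by $\sqrt{W_k}$ inside $A_J$, the Schwarz inequality gives
\begin{equation}
\sum_J\|A_J(P)\psi\|^2\le\rho_k\,n_k(P),\qquad
n_k(P)=\frac1{k!}\sum_{f_1\dots f_k}\int d\Phi_k\,W_k\,\|a_{f_1}(p_1)\cdots a_{f_k}(p_k)\psi\|^2.
\label{schwarz}
\end{equation}
The number $\rho_k$ is the largest eigenvalue, over all choices of chirality, of the spin matrix
\begin{equation}
H_k=\int\frac{d\Phi_k}{W_k}\ \bigotimes_{i=1}^k\,(E_i+\zeta_i\,\vec p_i\cdot\vec\sigma_i).
\end{equation}
For $k=4$ we may first project $A_J$ on the Lorentz representations $(j_R,j_L)$ with $j_R+j_L\le1$, because only these form a scalar with the remaining pair. Only the eigenvalues on those representations are then needed.

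The integral of $n_k$ over $d^4P/(2\pi)^4$ is $\langle{\cal W}_k\rangle$, where the observable ${\cal W}_k$ is the sum of $W_k$ over all sets of $k$ quarks in the state. Define $\bar n_k$ and $\bar{\cal W}_k$ in the same way for anti-quarks. Eqs.~(\ref{Vk}) and (\ref{schwarz}) give
\begin{equation}
|\langle V_k\rangle|\ \le\ \hat G\int\frac{d^4P}{(2\pi)^4}\,\sqrt{\rho_k\,\rho_{6-k}}\ \,\frac{n_k+\bar n_{6-k}}2.
\label{Vbound}
\end{equation}

We need weights large enough to keep $\rho_k$ small, but whose sum over clusters does not grow with the number of particles. Put $s_{ij}=2p_i\cdot p_j$. Within a cluster, put $t_i=\sum_js_{ij}=2E_i\sqrt s$. I choose
\begin{equation}
W_2=Ms^2,\qquad W_3=2\sqrt s\,C,\qquad W_4=\frac{R+sD}{M},
\end{equation}
where
\begin{equation}
C=s_{12}s_{13}+s_{12}s_{23}+s_{13}s_{23},\quad
D=s_{12}s_{34}+s_{13}s_{24}+s_{14}s_{23},\quad
R=\sum_{i<j}s_{ij}\,t_l\,t_m.
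\end{equation}
In $R$, the labels $l,m$ are the two members of the cluster other than $i,j$.

\subsection{The phase space integrals}

{\it Two quarks.} The angular average gives
\begin{equation}
H_2=\frac{s}{32\pi W_2}\Big(1-\frac13\zeta_1\zeta_2\,\vec\sigma_1\cdot\vec\sigma_2\Big),\qquad\mbox{so that}\qquad\rho_2\le\frac1{16\pi Ms}.
\end{equation}

{\it Three quarks.} Terms with one Pauli matrix vanish by rotational invariance. The term with three vanishes because the momenta are coplanar. Using $\vec p_1\cdot\vec p_2=E_1E_2-s_{12}/2$, we find
\begin{equation}
H_3=a+\frac{a-b}3\sum_{i<j}\zeta_i\zeta_j\,\vec\sigma_i\cdot\vec\sigma_j,
\end{equation}
where
\begin{equation}
a=\int\frac{d\Phi_3}{W_3}\,E_1E_2E_3,\qquad
b=\int\frac{d\Phi_3}{W_3}\,\frac{E_3s_{12}}2=\int\frac{d\Phi_3}{W_3}\,\frac{C}{6\sqrt s}.
\label{b}
\end{equation}
The last step symmetrizes the integrand. Since $t_1t_2t_3=sC-s_{12}s_{13}s_{23}$, we have $E_1E_2E_3\le C/(8\sqrt s)$, and so $a\le b$. The spin sum has eigenvalues $\pm3$ for equal chiralities and $-3,-1,5$ otherwise. The largest eigenvalue of $H_3$ is therefore $b$:
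\begin{equation}
\rho_3=\frac{\Phi_3}{12s}=\frac1{3072\pi^3}.
\end{equation}

{\it Four quarks.} $H_4$ commutes with rotations and with permutations of spinor indices of equal chirality. Under these symmetries the spin space splits into inequivalent irreducible multiplets, labeled by $j_R$, $j_L$ and the total spin. So $H_4$ is a constant on each of them.

If $j_R+j_L\le1$, the multiplet contains states in which two indices of equal chirality, say 1 and 2, form a singlet, while 3 and 4 have definite total spin. Averaging over these states, the eigenvalue is
\begin{equation}
\int\frac{d\Phi_4}{W_4}\,\frac{s_{12}}2\,(E_3E_4+\omega\,\vec p_3\cdot\vec p_4)
=\int\frac{d\Phi_4}{W_4}\left[\frac{(1+\omega)R}{48s}-\frac{\omega D}{12}\right].
\label{four}
\end{equation}
Here $\omega\in[-1,1]$ is the eigenvalue of $\zeta_3\zeta_4\,\vec\sigma_3\cdot\vec\sigma_4/3$, and we have again symmetrized.

Think of $s_{ij}$ as a link joining particles $i$ and $j$. Let $U_1$ be the sum of the 6 monomials of the type $s_{12}^2s_{34}$, $U_2$ that of the 12 paths $s_{12}s_{23}s_{34}$, and $U_3$ that of the 4 stars $s_{12}s_{13}s_{14}$. Direct expansion gives
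\begin{equation}
R=U_1+3U_2+3U_3,\qquad sD=U_1+U_2.
\label{RD}
\end{equation}
In particular $R\ge sD\ge0$. The bracket in Eq.~(\ref{four}) is then at most $(R+sD)/(24s)$ at $\omega=\pm1$, and hence in between. It follows that
\begin{equation}
\rho_4\le\frac{M\Phi_4}{24s},\qquad\sqrt{\rho_2\rho_4}\le\frac1{\sqrt{16\cdot24\cdot24576}\ \pi^3}=\frac1{3072\pi^3}.
\end{equation}

All three channels have the same constant. Eqs.~(\ref{first}) and (\ref{Vbound}) now give
\begin{equation}
|\epsilon|\ \le\ \frac{\hat G}{3072\pi^3}\,\Big\langle\sum_{k=2}^4({\cal W}_k+\bar{\cal W}_k)\Big\rangle.
\label{almost}
\end{equation}

\subsection{The sum over clusters}

Take any configuration of decay products. The sum in Eq.~(\ref{almost}) can only increase if we also include clusters that contain both quarks and anti-quarks. Call this larger sum ${\cal W}$.

Let $e$ run over all links among the quarks and anti-quarks. Their squared invariant mass is $m^2=\sum_es_e\le M^2$. Let $K=\sum_es_e^2$, and let $L$ be the sum of $s_es_{e'}$ over unordered pairs of distinct links with a common end. Each such pair lies in exactly one triple, so $L=\sum_{\rm triples}C$. From $2\sqrt s\le M+s/M$ we get
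\begin{equation}
M{\cal W}\ \le\ (M^2-m^2)(K+L)+\Big[m^2K+m^2L+\sum_{\rm triples}sC+\sum_{\rm quadruples}(R+sD)\Big].
\label{poly}
\end{equation}
The square bracket is a cubic polynomial in the non-negative variables $s_e$. Its coefficients follow from Eq.~(\ref{RD}). The table compares them with those of $m^6=(\sum_es_e)^3$, for every type of cubic monomial.

\begin{center}
\begin{tabular}{|c||c|c|c|c||c|}\hline
monomial & $m^2K$ & $m^2L$ & $\sum sC$ & $\sum(R+sD)$ & $m^6$\\ \hline\hline
$s_{12}^3$ & 1 & 0 & 0 & 0 & 1\\
$s_{12}^2s_{13}$ & 1 & 1 & 1 & 0 & 3\\
$s_{12}^2s_{34}$ & 1 & 0 & 0 & 2 & 3\\
$s_{12}s_{13}s_{23}$ & 0 & 3 & 3 & 0 & 6\\
$s_{12}s_{23}s_{34}$ & 0 & 2 & 0 & 4 & 6\\
$s_{12}s_{13}s_{14}$ & 0 & 3 & 0 & 3 & 6\\
$s_{12}s_{13}s_{45}$ & 0 & 1 & 0 & 0 & 6\\
$s_{12}s_{34}s_{56}$ & 0 & 0 & 0 & 0 & 6\\ \hline
\end{tabular}
\end{center}

In each row the four middle entries add up to no more than the last, so the bracket is at most $m^6$. Also $K+L\le m^4$. Eq.~(\ref{poly}) therefore gives
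\begin{equation}
{\cal W}\le Mm^4\le M^5
\end{equation}
for any number of particles. Inserting this in Eq.~(\ref{almost}) proves Eq.~(\ref{main}).

\subsection{The strength of the $\nn$ operator}

We now evaluate $\hat G$ for operators made of right-handed quarks, which is the case in the sextet models. Regard $G$ as a wave function for six fermions. The squared singular values are then the eigenvalues of its two- and three-body density matrices, which have traces $15\|G\|^2$ and $20\|G\|^2$.

The quadratic Casimir operators fix how these traces are shared. In a color singlet, 9 of the 15 pairs are on average in the $\bar{\bf3}$ and 6 are in the ${\bf6}$. In a state of spin zero, 6 pairs have spin zero and 9 have spin one. A triple must be a color singlet or octet, and these contain 3 and $3/2$ antisymmetric pairs. Each pair lies in four triples, so the weights obey $3w_1+\frac32w_8=36$ and $w_1+w_8=20$. Thus $w_1=4$ and $w_8=16$.

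In units of $\|G\|^2$, an eigenvalue cannot exceed the weight of its class divided by its color and spin degeneracy. Only two classes can give more than one. They are the $\bar{\bf3}$ pairs of spin zero, with at most $6/3$, and the singlet triples of spin $1/2$, with at most $4/2$. So for any flavor structure
\begin{equation}
\hat G\le\sqrt2\,\|G\|.
\label{anyflavor}
\end{equation}

The right-handed operator that mixes $n$ with $\bar n$ is
\begin{equation}
{\cal O}=c\,N_1N_2,\qquad N_\alpha=\varepsilon_{ijk}\,(u^id^j)\,d^k_\alpha,\qquad(ud)\equiv u_1d_2-u_2d_1.
\label{NN}
\end{equation}
It has isospin one. On expansion, $N_\alpha$ has six monomials with coefficient $\pm1$ and three with $\pm2$, so its squared norm is 18. The product $N_1N_2$ has three monomials containing $u^i_1u^i_2$, with coefficient $\pm6$. It has twelve containing $u^i_1u^j_2$ with $i\ne j$, six with coefficient $\pm5$ and six with $\pm1$. It has six containing $u_1u_1$ or $u_2u_2$, with coefficient $\pm4$. Hence
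\begin{equation}
\|G\|^2=(108+156+96)\,|c|^2=360\,|c|^2.
\end{equation}

Isospin one means that 5 pairs have isospin zero. By Fermi statistics, a pair is antisymmetric in either one or all three of color, spin and isospin. The weight $w$ of the $\bar{\bf3}$ pairs of spin zero therefore obeys $9+6+5=15+2w$. So $w=5/2$, and the eigenvalue of this class is only $\frac56\|G\|^2$.

The only singlet triples of spin $1/2$ that occur are the $N_\alpha$, since $uud$ would need a partner $ddd$ of spin $1/2$. Their singular value is the overlap of ${\cal O}$ with $(N_1/\sqrt{18})(N_2/\sqrt{18})$, which is $360|c|/18$. This exceeds $\|G\|$, so for the operator (\ref{NN})
\begin{equation}
\hat G=20\,|c|,\qquad|\epsilon|\le\frac{5\,|c|\,M^5}{768\,\pi^3}.
\label{twenty}
\end{equation}

\section{The $SU(2)_L\times SU(2)_R\times SU(4)_c$ model}

In the notation of Ref.~\cite{review}, this model has color sextet scalars $X$, $Y$, $Z$ that couple to $dd$, $uu$, $ud$. Baryon number is broken by
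\begin{equation}
{\cal L}=\Big(v_{BL}+\frac S{\sqrt2}\Big)({\cal O}_\Delta+{\cal O}_\Delta^\dagger),\qquad{\cal O}_\Delta=\lambda_1X^2Y+\lambda_2XZ^2.
\label{model}
\end{equation}

\subsection{Cancellation of the $W$-loop asymmetry}

In the graphs evaluated in Refs.~\cite{bmn,bdm,review,bdfm,bell} for the $W$-loop asymmetry, the only $B$-violating vertex is the one at which $S$ decays. The term proportional to $v_{BL}$ in Eq.~(\ref{model}) does not appear. This is Case (i) of Sec.~2.1. The complete set of such graphs therefore gives $\epsilon=0$, for all quark masses and mixings and to all orders in the gauge and Yukawa couplings. No baryon number was assigned to $S$ in the derivation, so it does not matter that $S$ is real.

There is an independent check. Without the $v_{BL}$ term, the total rates into $B=2$ and $B=-2$ are proportional to the spectral functions of $\langle{\cal O}_\Delta(x){\cal O}_\Delta^\dagger(0)\rangle$ and $\langle{\cal O}_\Delta^\dagger(x){\cal O}_\Delta(0)\rangle$ at $p^2=M^2$. In the K\"all\'en--Lehmann representation, the commutator of ${\cal O}_\Delta$ and ${\cal O}_\Delta^\dagger$ vanishes at spacelike separation only if these two functions are equal.

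Individual channels can still have asymmetries, which compensate in the way familiar from weak decays \cite{wolf}. Let $a_i$ be the dispersive amplitudes into the channels with $B=2$, with phase space included. Let $F$ be the Hermitian rescattering matrix among them. The amplitudes for conjugate channels are $a_i+\frac i2\sum_jF_{ij}a_j$ and $a_i^*+\frac i2\sum_jF^*_{ij}a_j^*$, so
\begin{equation}
\Gamma_i-\bar\Gamma_i=-2\sum_j{\rm Im}\,(a_i^*F_{ij}a_j).
\end{equation}
The summand is odd under $i\leftrightarrow j$. Each term is canceled by the one in which the final state and the state on the cut change places. Eqs.~(12) and (13) of Ref.~\cite{bdfm} keep only six-quark final states with a top quark. The partner of the top self-energy cut, for example, is a final state with a real $W$, and it is not included.

The limits of $10^{10}$ and $5\times10^{10}$ sec. were obtained by requiring this asymmetry to explain $Y_B$, so their derivation does not hold. Moreover, if $S$ decays only to $6q$ and $6\bar q$, the first order term (\ref{first}) vanishes as well. The two parts of $\psi$ then differ by four units of $B$, while $V$ changes $B$ by two.

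\subsection{Light diquark version}

Suppose now that $Z$ is lighter than the decaying particle, while $X$ and $Y$ are much heavier. This spectrum has been studied for baryogenesis at high temperature \cite{bm12,herrmann,fridell}. The decaying particle is again arbitrary, subject to (A)--(C). Exchange of $X$ gives the dimension five operator noted in Ref.~\cite{review}:
\begin{equation}
{\cal O}=\frac{\kappa_{pq}}4\,\varepsilon_{ikm}\varepsilon_{jln}\,Z^{ij}Z^{kl}\,(d_p^md_q^n),\qquad\kappa^2\equiv\sum_{p,q}|\kappa_{pq}|^2.
\label{five}
\end{equation}
Here $p,q$ are flavor indices, and $Z^{ij}$ is symmetric with kinetic term $\sum_{ij}|\partial Z^{ij}|^2$. I treat $Z$ as a narrow particle with $B=2/3$.

Only two-body rescatterings have phase space. We repeat Sec.~3.1 with the weight $W=\sqrt{2p_1\cdot p_2}$ for every pair. The two-body integrals are
\begin{equation}
\rho_{dd}=\frac{\sqrt s}{16\pi},\qquad
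\rho_{ZZ}=\frac{\sqrt{1-4M_Z^2/s}}{8\pi\sqrt{s-2M_Z^2}}\le\frac1{8\pi\sqrt s},\qquad
\rho_{dZ}=\frac{(1-M_Z^2/s)^{3/2}}{16\pi}\le\frac1{16\pi}.
\end{equation}

In the channels $dd\to Z^*Z^*$ and $ZZ\to\bar d\bar d$, the six color components have the same singular value. For one flavor, the pair $d^3_1d^3_2$ multiplies $\kappa[Z^{11}Z^{22}-(Z^{12})^2]$. The canonical off-diagonal field is $\sqrt2Z^{12}$, so the bracket creates a state of squared norm $3/2$. Different flavors add in quadrature. The singular value is therefore $\sqrt{3/2}\,\kappa$, and its product with $\sqrt{\rho_{dd}\rho_{ZZ}}$ is at most $\sqrt3\kappa/16\pi$.

In the channel $dZ\to\bar dZ^*$, the vertex is $\kappa_{pq}$ times the trace of two octets of the form $\varepsilon_{ikm}Z^{ij}d^m$. The squared entries of this map from ${\bf6}\otimes{\bf3}$ to ${\bf8}$ add up to 12, so each of its eight singular values is $\sqrt{3/2}$. The singular value of the vertex is then at most $\frac32\kappa$, and its product with $\rho_{dZ}$ is less than $\sqrt3\kappa/16\pi$.

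Suppose the primary decay products include at most $n$ quanta of the $d$ and $Z$ fields. Since $\sum2p_i\cdot p_j\le M^2$, the Schwarz inequality bounds the sum of $W$ over pairs by $\nu M$, where $\nu=\sqrt{n(n-1)/2}$. As in Eq.~(\ref{almost}),
\begin{equation}
|\epsilon|\ \le\ \frac{\sqrt3\,\nu\,\kappa M}{16\pi}.
\label{light}
\end{equation}
The constant is the best possible for $n=2$. It is reached, for $M\gg M_Z$, by a heavy sextet that decays equally to $dd$ and $Z^*Z^*$, with flavor couplings aligned with $\kappa_{pq}$ and a maximal phase. This special case is the analog of the maximal asymmetry in triplet leptogenesis \cite{hrs}.

\section{Baryogenesis and upper limits on $\tnn$}

I use the lattice results of Ref.~\cite{lattice}. Up to sign, the operator $Q_1$ of that paper is $16N_1N_2$. Its $\nn$ matrix element has magnitude $46(13)\times10^{-5}$ GeV$^6$ at a scale of 2 GeV, falling to $26(7)\times10^{-5}$ GeV$^6$ at 700 TeV. The only other right-handed $uudddd$ operator, $Q_4$, has isospin three and does not contribute in the isospin limit. For $c$ renormalized below 700 TeV we therefore have
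\begin{equation}
\tnn^{-1}=\delta m\ \ge\ 1.6\times10^{-5}\ {\rm GeV}^6\ |c|.
\label{dm}
\end{equation}
All oscillation times below use the central lattice value and share its error of about $30\%$.

\subsection{Heavy mediators}

Eqs.~(\ref{entropy}) and (\ref{main}) give a lower limit on the strength of $\Delta B=2$ interactions, for any flavor and chiral structure:
\begin{equation}
\hat G\ \ge\ \frac{3072\pi^3\,Y_B}{T_*M^4}\ =\ 6.3\times10^{-28}\ {\rm GeV}^{-5}\left(\frac{100\ {\rm TeV}}M\right)^4.
\end{equation}
For the operator (\ref{NN}), Eqs.~(\ref{twenty}) and (\ref{dm}) turn this into
\begin{equation}
\boxed{\ \tnn\ \le\ 1.3\times10^9\ {\rm sec.}\left(\frac M{100\ {\rm TeV}}\right)^4\ }
\label{tau1}
\end{equation}
This is below $10^{10}$ sec. for $M\lesssim165$ TeV and below $5\times10^{10}$ sec. for $M\lesssim250$ TeV. The Super-Kamiokande limit $\tnn>4.7\times10^8$ sec. \cite{sk} already requires $M\gtrsim78$ TeV. With this operator, a particle of mass 1 TeV falls short of the observed asymmetry by more than seven orders of magnitude, however it decays.

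For a general right-handed operator, let $c$ be its component along $N_1N_2$, and let $r=360|c|^2/\|G\|^2$ be the share of that component in the norm. The number $r$ depends only on ratios of couplings. By Eq.~(\ref{anyflavor}), the right side of Eq.~(\ref{tau1}) is then multiplied by at most $\sqrt{9/(5r)}$. Here I neglect the contribution of other flavors to $\delta m$ through weak loops. Some factor of this kind is unavoidable, since heavy flavors can rescatter without affecting the neutron.

\subsection{A model that comes close to the limit}

Take the decaying particle to be a Majorana fermion $\chi$ with real mass $M$, and let
\begin{equation}
{\cal L}=\eta\,(\chi N)+c\,N_1N_2+{\rm h.c.}
\end{equation}
This is the mechanism of Ref.~\cite{ms} with first-generation quarks. The proton is stable because $\chi$ is heavy and odd under $(-1)^B$.

The state $\psi$ has two parts of equal norm, created by $N^\dagger$ and by $N$. These are just the directions in which $G_{IJ}$ has the singular value $20|c|$. The phase space factor is the integral $b$ of Eq.~(\ref{b}) with $W_3=1$. The average of $C$ over the Dalitz plot is $s^2/4$, so this factor is $M^5/(6144\pi^3)$. Eq.~(\ref{first}) then gives
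\begin{equation}
|\epsilon|=\frac{20\,|c|\,M^5}{6144\,\pi^3}\,|\sin\phi|,\qquad\phi=\arg(c\,\eta^{*2}).
\end{equation}
At maximal phase this is exactly half of Eq.~(\ref{main}). The constant in that bound can therefore be improved by at most a factor of two.

If $\chi$ dominates the energy density and decays at a temperature $T_d$, the sudden decay estimate is $Y_B\simeq3\epsilon T_d/(4M)$. Take $M=150$ TeV and $T_d=100$ GeV. The width $3|\eta|^2M^5/(1024\pi^3)$ then requires $|\eta|\simeq1.4\times10^{-18}$ GeV$^{-2}$, so $\chi$ exchange contributes negligibly to $c$. The observed $Y_B$ is obtained for $|c|\simeq(540\ {\rm TeV})^{-5}$. The washout rate, of order $|c|^2T_d^{11}$, is far below the expansion rate. The oscillation time is about $2\times10^9$ sec., to be compared with the limit of $6.5\times10^9$ sec. from Eq.~(\ref{tau1}). This ratio does not depend on $M$, so the growth of the limit as $M^4$ is a real effect.

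\subsection{Light diquark}

In the case of Sec.~4.2, the mass $M$ cancels between Eqs.~(\ref{entropy}) and (\ref{light}):
\begin{equation}
\kappa\ \ge\ \frac{16\pi\,Y_B}{\sqrt3\,\nu\,T_*}\ =\ \frac1{\nu\times5.2\times10^{10}\ {\rm GeV}}.
\end{equation}
Let the coupling of $Z$ to the first generation be $g\,Z^*_{ij}(u^id^j)+{\rm h.c.}$ Integrating out $Z$ in Eq.~(\ref{five}) gives $\kappa_{11}g^2/(16M_Z^4)$ times the operator ${\cal O}^2_{RRR}$ of Ref.~\cite{lattice}. The definitions and the Fierz identity given there imply ${\cal O}^2_{RRR}=-\frac3{20}Q_1-\frac14Q_4$. Hence $|c|=3|\kappa_{11}g^2|/(20M_Z^4)$.

Define $\xi=|\kappa_{11}(M_Z)|/\kappa(M)$. This factor contains the flavor structure and the logarithmic running between the two scales. It equals one for first-generation couplings if the running is ignored. Eq.~(\ref{dm}) gives
\begin{equation}
\boxed{\ \tnn\ \le\ 1.4\times10^8\ {\rm sec.}\ \frac{\nu}{\xi\,|g|^2}\left(\frac{M_Z}{10\ {\rm TeV}}\right)^4\ }
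\label{tau2}
\end{equation}
Apart from the running, neither $M$ nor $v_{BL}$ nor the heavy sextet masses appear. The parameters $M_Z$ and $g$ are those of a dijet resonance and can in principle be measured. For example, $M_Z=10$ TeV, $g=0.3$, $\xi=1$ and $n\le4$ give $\tnn\le4\times10^9$ sec.

\section{Conclusion}

The connection between late baryogenesis and $\nn$ oscillation survives, but for a different reason from the one originally given. The asymmetry comes from the rescattering of the decay products by the $\Delta B=2$ interaction itself. This is why it can be bounded without knowing how the parent particle decays.

The main points are: (a) the $W$-loop asymmetry cancels, so the limits on $\tnn$ drawn from it are not established; (b) when the mediators are heavy, every decay satisfying (A)--(C) obeys Eq.~(\ref{main}), which is within a factor of two of the best possible bound and leads to Eq.~(\ref{tau1}); (c) when the $ud$ sextet is light, Eq.~(\ref{tau2}) gives a limit in terms of its mass and coupling.

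The bounds are at leading order, and I have not computed the QCD corrections to the rescattering. They do not cover models in which another mediator is lighter than the decaying particle, such as that of Ref.~\cite{grojean}. The limits on $\tnn$ also weaken when $B$ violation mainly involves heavy flavors. This is so for the texture of Ref.~\cite{bdfm}, where $r$ is very small. For that model I have shown that the published source of the asymmetry is absent, but not that every higher order source is too small.

\end{document}
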